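\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Short mollifiers and a square-root law for critical zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh showed that a mollifier of small length $\theta$ places a proportion $2\theta/3$ of the zeros of the $\zeta$-function on the critical line. We prove that the same mollified second moment yields a proportion $\gg\sqrt{\theta/\log(1/\theta)}$. Only upper bounds for the moment are needed, and the deduction is valid for $L$-functions of any degree and in short intervals. An example shows that this order, including the logarithm, is best possible under our hypotheses. We also find the sharp constant for Levinson's inequality itself as $\theta\to0$, and we obtain the bound $2\theta/3$ for every $\theta\le1/2$.
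\end{abstract}

\maketitle

\section{Introduction}

A mollified second moment of $\zeta(s)$, $s=\sigma+it$, can be turned into zeros on the line $\sigma=1/2$ by counting sign changes, following Selberg \cite{Sel42}, or by the argument principle, following Levinson \cite{Lev74}. For $L$-functions of higher degree, and in short intervals, only short mollifiers are available; see for instance \cite{AT21,CKLT26}. One therefore asks how many critical zeros a mollifier of small length $\theta$ can produce.

The answers so far have been linear in $\theta$. For Levinson's method, Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh \cite[Theorem 1]{CFKLT25} obtained the proportion $2\theta/3$ for all sufficiently small $\theta$. The optimized form of Selberg's method due to Pearce-Crump \cite{PC26} also gives a constant multiple of $\theta$. In this paper we show that much more can be extracted.

\subsection{Levinson's method}
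Let $L=\log T$ and $y=T^\theta$. On the critical line, the usual mollifier is
\begin{equation}\label{moll}
M(s)=\sum_{n\le y}\frac{\mu(n)}{n^s}P\Big(\frac{\log(y/n)}{\log y}\Big),\qquad P(0)=0,\quad P(1)=1.
\end{equation}
Let $R>0$, and let $Q$ satisfy $Q(0)=1$ and $Q(x)+Q(1-x)=\beta$ for some constant $\beta$. Conrey \cite{Con89} showed that, whenever the mollified second moment can be evaluated, the proportion of critical zeros is at least
\begin{equation}\label{lev}
\kappa:=1-\frac{\log c(P,Q,R)}{R},\qquad
c(P,Q,R):=1+\frac1\theta\int_0^1\!\!\int_0^1\big(w(u)P'(x)+\theta w'(u)P(x)\big)^2dx\,du,
\end{equation}
where $w(u):=e^{Ru}Q(u)$. By polynomial approximation, $P$ and $Q$ may be any real $C^1$-functions. We write $\kappa^*(\theta)$ for the supremum of $\kappa$ over $P,Q,R$.

\subsection{Results}
Our main result, \textbf{Theorem \ref{main}}, replaces the proportion $2\theta/3$ by a constant times
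\[
\sqrt{\theta/\log(1/\theta)}.
\]
The moment we use is the shifted one from which \eqref{lev} is derived, and $P(x)=x$ suffices. \textbf{Theorem \ref{sharp}} shows that no larger order of magnitude follows from our hypotheses.

This gain cannot be had from \eqref{lev}. In \textbf{Theorem \ref{var}} we prove that $\kappa^*(\theta)\sim\mathfrak c\,\theta$, with a constant $\mathfrak c>0.716$ given in terms of the $\Gamma$-function. This solves, in the limit $\theta\to0$, the joint optimization problem posed at the end of \cite{CFKLT25}. The same theorem gives an elementary $Q$ with $\kappa>2\theta/3$ throughout $0<\theta\le1/2$. A simpler $Q$ was requested in \cite{CFKLT25}, where this range was suggested on numerical grounds.

Like the theorem of \cite{CFKLT25}, ours describe what a short mollifier achieves. They do not improve the numerical record for $\zeta(s)$ on $[0,T]$, which exceeds $2/3$ by the pair correlation method \cite{AF26,Lam26}. In its present form that method needs an interval longer than the square root of the conductor; compare \cite{Wan26}. The deduction in Theorem \ref{main} has no such restriction.

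\subsection{Connections to Selberg's method}
Following Hardy and Littlewood \cite{HL21} and Selberg, we detect a sign change of Hardy's function $Z$ by comparing $|\int Z|$ with $\int|Z|$ over a short interval. The classical lower bound for the second integral uses only the constant term of $\zeta M$. However, the primes $p>y$ are not mollified, and they raise the mean of $|\zeta M|$ to about $\theta^{-1/4}$. We exploit this on the rare intervals where those primes make $\zeta$ large. The Dirichlet polynomials that locate these intervals are longer than $M$, but they are never integrated against $|\zeta|^2$.

The exponent $1/4$, and its proof by an approximate square root of $\zeta$, go back to Ramachandra \cite{Ram80} and Heath-Brown \cite{HB81}. We split the primes into ranges as in Harper \cite{Har13}, and our use of H\"older's inequality is modelled on Heap and Soundararajan \cite{HS22}. The description of the Euler product by a log-correlated Gaussian process comes from \cite{FHK12,SW20}.

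\section{Preliminary work}

\subsection{Set up}
The parameter $L$, the logarithm of the conductor, tends to infinity along a sequence. The objects $T,H,F,Z,M$ below may depend on $L$. The function $\lambda$ and the positive numbers $a,b,A,\theta$ do not. Put $y:=e^{\theta L}$. We consider three conditions.

\medskip
\noindent\textbf{(A)} The function $\lambda$ is multiplicative, and $\lambda(n)\ll n^{1/2-\epsilon_0}$ for some $\epsilon_0>0$. If $\log\sum_j\lambda(p^j)z^j=\sum_j\lambda^*(p^j)z^j$, then for some $p_0$ and every $0<\alpha<1$,
\[
\sum_{p>p_0}\sum_{j\ge2}\frac{|\lambda^*(p^j)|^2}{p^j}<\infty,\qquad
\lim_{x\to\infty}\sum_{x^\alpha<p\le x}\frac{|\lambda(p)|^2}{p}=\log\frac1\alpha.
\]

\noindent\textbf{(B)} We have $H\ge e^{aL}$. The function $F$ is holomorphic for $\sigma\ge1/2$, $T-1\le t\le T+H+1$, and in this region
\[
F(s)=\sum_{n\le e^{aL}}\lambda(n)n^{-s}+O(H^be^{-aL\sigma}).
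\]
The function $Z$ is real and continuous, and $|Z(t)|=|F(1/2+it)|$.

\medskip
\noindent\textbf{(C)} We have $M(s)=\sum_{n\le y}c_nn^{-s}$ with $c_1=1$ and $c_n\ll n$. For every real $\psi\in L^2[-1/\theta,1/\theta]$,
\begin{align}
\limsup_{L\to\infty}\sup_{|u|\le1/\theta}\frac1H\int_T^{T+H}\big|M(\tfrac12+it)Z(t+u/L)\big|^2dt&\le\frac A\theta,\label{C0}\\
\limsup_{L\to\infty}\frac1H\int_T^{T+H}\Big|M(\tfrac12+it)\int\psi(u)Z(t+u/L)\,du\Big|^2dt&\le\frac A\theta\int\psi^2.\label{C1}
\end{align}

Conditions (A) and (B) hold unconditionally for $\zeta(s)$ and for the $L$-function of any unitary cuspidal representation of $\mathrm{GL}(d)$ over $\mathbb Q$, with $L=d\log T$ and $H=T^{da}$, for any $0<a\le1/d$. Indeed, (B) follows from the functional equation and polynomial growth. Condition (A) follows from the bound towards Ramanujan and the estimate $\sum_{p\le x}|\lambda(p)|^2(\log p)^2/p\sim\frac12\log^2x$ in \cite{RS96}, together with Hypothesis H of that paper, which was proved by Jiang \cite{Jia25}. The interval $[T,T+H]$ then contains $\sim HL/2\pi$ ordinates of zeros.

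Condition (C) says that the length $\theta$ is admissible. For $\zeta(s)$ and \eqref{moll} with $P(x)=x$, the moment formula behind \eqref{lev} (see \cite[Lemma 3]{You10}, for $\theta<1/2$) states that the mean of $Z(t+u/L)Z(t+v/L)|M(\frac12+it)|^2$ over a dyadic interval tends to
\begin{equation}\label{kernel}
\cos\frac{u-v}2+\Big(\frac1\theta+\frac{\theta uv}3\Big)\int_{-1/2}^{1/2}e^{i\xi(u-v)}d\xi,
\end{equation}
uniformly for bounded $u,v$. By Plancherel's theorem, whenever \eqref{kernel} holds with $\theta\le1$, so does (C) with $A=11$.

Our three theorems are as follows.

\begin{theorem}\label{main}
Given $a,A>0$, there are $\theta_0,c>0$ with the following property. If $0<\theta<\theta_0$ and \textup{(A), (B), (C)} hold, then for all large $L$ the number of sign changes of $Z$ in $[T,T+H]$ is at least
\[
c\,\sqrt{\frac{\theta}{\log(1/\theta)}}\;HL.
\]
\end{theorem}

\begin{theorem}\label{sharp}
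There is an absolute constant $A$ such that, for every sufficiently small $\theta$, conditions \textup{(A), (B), (C)} can be satisfied with $a=1/4$ in such a way that:
\begin{enumerate}
\item $\lambda$ is completely multiplicative, $|\lambda(n)|=1$, and $c_n=\mu(n)\lambda(n)\log(y/n)/\log y$;
\item $F$ is entire and $F(s)=e^{L(1/2-s)}\overline{F(1-\bar s)}$;
\item $F(\frac12+it)$ has at most $A\sqrt{\theta/\log(1/\theta)}\,HL$ zeros in $[T,T+H]$, counted with multiplicity.
\end{enumerate}
\end{theorem}

For $P$ as in \eqref{moll} and $r>0$, put $B:=\int_0^1P^2$, $C:=\int_0^1P'^2$, and
\[
\Psi(P,r):=2\pi rB\,\frac{\Gamma((\alpha+3)/4)^4}{\Gamma((\alpha+1)/4)^4},\qquad\text{where}\quad\alpha:=\frac{\sqrt{C/B}}r.
\]

\begin{theorem}\label{var}
\textup{(i)} As $\theta\to0$ we have $\kappa^*(\theta)\sim\mathfrak c\,\theta$, where
\[
\mathfrak c:=\sup_{P,r}\frac{-\log\Psi(P,r)}r,\qquad 0.716<\mathfrak c\le\frac8{\pi e}.
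\]
\textup{(ii)} Take $P(x)=x$, $R=1/\theta$, and
\[
Q(u)=1-Q(1-u)=\frac{e^{2R(1-u)}-1}{2(e^R-1)}\qquad(1/2\le u\le1).
\]
Then $\kappa>2\theta/3$ for $0<\theta\le1/2$, and $\kappa\ge\theta\log2$ for $0<\theta\le2/5$.
\end{theorem}

\subsection{Random Euler products}
Put $N:=\log(1/\theta)$. Until the end of Section \ref{sec:ex}, $\theta$ is small and $L$ is large in terms of all fixed quantities, including $\theta$. Implied constants are independent of $\theta$ unless indicated, and $o(1)$ refers to $L\to\infty$. For a function $G$ of $s$ we abbreviate $G(1/2+it+iu/L)$ to $G(u)$.

Given $\delta>0$, fix $k$ such that $\hat k(\xi)=\int k(x)e^{-i\xi x}dx$ is smooth and even, takes values in $[0,1]$, equals $1$ on $[-\delta,\delta]$, and vanishes outside $[-2\delta,2\delta]$. Then $k$ is entire, and
\begin{equation}\label{PW}
k(x+ix')\ll_j(1+|x|)^{-j}e^{2\delta|x'|}\qquad(j\ge0).
\end{equation}
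Put $k_r(x):=rk(rx)$ and $\varpi(x):=(1+|x|)^{-10}$. Convolving a Dirichlet series with $k_r$ in the variable $u$ multiplies its $n$th coefficient by $\hat k(\log n/(rL))$.

We write $\E$ for the expectation when the numbers $p^{-it}$ are replaced by independent variables $z_p$, uniform on the unit circle. For fixed $0<\alpha<\beta$, let
\[
X_{\alpha,\beta}(s):=\sum_{\alpha L<\log p\le\beta L}\ \sum_{j\ge1}\lambda^*(p^j)p^{-js},\qquad
\cC(x):=\int_\alpha^\beta e^{-i\xi x}\frac{d\xi}\xi.
\]
By (A), the contributions of the primes to $X_{\alpha,\beta}(u)$ are independent, centred and uniformly $o(1)$, and the terms with $j\ge2$ have total variance $o(1)$. Also $\E|X_{\alpha,\beta}(u)-X_{\alpha,\beta}(u')|^2\ll_{\beta}|u-u'|^2$. By the central limit theorem, $X_{\alpha,\beta}$ converges in law, as a continuous function on each compact interval, to the centred complex Gaussian process $X$ with
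\[
\E X(u)\overline{X(u')}=\cC(u-u'),\qquad \E X(u)X(u')=0.
\]
All exponential moments are bounded uniformly in $L$ and $u$. Hence the expectation of a product of exponentials and polynomials in finitely many values of $X_{\alpha,\beta}$ converges to its Gaussian value, boundedly in the points. By dominated convergence we may also integrate over the points against integrable weights. We call this \emph{passing to the limit}.

For linear combinations $X',X''$ of values of $X$, one has $\E e^{X'}\overline{e^{X''}}=\exp\E X'\overline{X''}$. Put $V(x):=\cC(0)-\re\cC(x)$. Splitting the integral at $\xi=1/|x|$ and integrating by parts, we get
\begin{equation}\label{cov}
0\le V(x)\le2\cC(0),\qquad e^{V(x)}\ll1+\beta|x|,\qquad e^{|\cC(x)|/2}-1\ll(\alpha|x|)^{-1/2}.
\end{equation}

\section{Sign changes: Proof of Theorem \ref{main}}

\subsection{Simplification}
Take $\delta:=a/100$. Let $t$ be uniform on $[T+H/3,T+2H/3]$, and write $\av{\cdot}$, $\|\cdot\|$ and $\mathbb P$ for the corresponding mean, $L^2$-norm and probability. Call a sum $\sum c_{m,n}(m/n)^{it}$ \emph{short} if $m,n\le e^{2\delta L}$ and $\sum|c_{m,n}|\le e^{5\delta L}$. Termwise integration gives
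\begin{equation}\label{orth}
\av{G}=\E G+O(e^{70\delta L}/H)=\E G+o(1)
\end{equation}
whenever $G$ is a product of at most ten short sums.

We work at the scales $D$ in
\[
\mathcal D:=\{D=2^j:\ |\log D-N/3|\le\sqrt N\},
\]
with the intervals $J_\pm:=\pm[2D,3D]$ and $W_\pm:=\pm[D,4D]$. Put
\[
\widetilde M(u):=2\theta\int_{|x|\le1/(4\theta)}M(u+x)\,dx,\qquad f:=F\widetilde M,\qquad
f^*(u):=\frac1H+\int_{|x|\le H}\frac{|f(u+x)|}{(1+|x|)^2}dx.
\]
Then $\widetilde M$ is again a Dirichlet polynomial supported on $n\le y$, with constant term $1$ and coefficients $O(n)$. By \eqref{C0}, Minkowski's inequality and a translation in $t$,
\begin{equation}\label{fL2}
\|f(u)\|\ll\theta^{-1/2}\qquad(|u|\le2H).
\end{equation}

\begin{lemma}\label{nosign}
Let $D\in\mathcal D$ and $m>0$. For either sign,
\[
\mathbb P\Big(\int_{J_\pm}f^*\ge m,\ \text{and $Z$ has no sign change in }t+W_\pm/L\Big)\ll\frac{D}{\theta m^2}.
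\]
\end{lemma}

\begin{proof}
We omit the subscripts. We have
\[
\int_Jf^*\ll\int_W|f|+D\int_{x\notin W,\ |x|\le2H}\frac{|f(x)|}{\operatorname{dist}(x,J)^2}dx+1.
\]
The last two terms have norm $O(\theta^{-1/2})$ by \eqref{fL2}. If there is no sign change, then
\[
\int_W|f|\le2\theta\int_{|x|\le1/(2\theta)}\Big|M(x)\int_WZ(t+u/L)\,du\Big|\,dx.
\]
For each $x$, apply \eqref{C1} with $\psi$ the indicator function of $W-x$. By \eqref{C0} and Fatou's lemma we may integrate over $x$. So the right side has norm $O(\sqrt{D/\theta})$, and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{The small primes}
The next lemma is our only way of extracting arithmetic information from $F$.

\begin{lemma}\label{proj}
Let $G$ be a product of at most two short Dirichlet polynomials, and write formally $G(s)\sum\lambda(n)n^{-s}=\sum g_nn^{-s}$. For $r\in\{1,1/4\}$ and $|u|\le H$,
\[
\int_{|x|\le H}k_r(x)(FG)(u+x)\,dx=\sum_n\frac{g_n\hat k(\log n/(rL))}{n^{1/2+it+iu/L}}+O(H^{-2}).
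\]
\end{lemma}

\begin{proof}
For the partial sum in (B), extend the integral to $\R$ using \eqref{PW}. The remainder in (B) is $O(H^be^{-ax'})$ at $u+x-ix'$ for $x'\ge0$, and $G\ll H$ there. Since $a>2\delta$, we may move the segment to $x'=\infty$. The two rays $x=\pm H$ contribute $O(H^{-2})$ by \eqref{PW}.
\end{proof}

Let $f_n$ be the formal coefficients of $f$. Call $n$ \emph{smooth} if all its prime factors are at most $y$, and \emph{rough} if none is.

\begin{lemma}\label{small}
We have $\sum|f_n|^2/n\ll1$, where the sum is over smooth $n\le e^{\delta L/2}$.
\end{lemma}

\begin{proof}
Lemma \ref{proj} with $G=\widetilde M$ and $r=1$, together with \eqref{orth} and \eqref{fL2}, gives $\sum_{n\le e^{\delta L}}|f_n|^2/n\ll1/\theta$. For smooth $n$ and rough $n'$ we have $f_{nn'}=f_n\lambda(n')$. So it is enough to show that the rough $n'\le e^{\delta L/2}$ have $\sum|\lambda(n')|^2/n'\gg1/\theta$.

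Give the weight $|\lambda(n')|^2/n'$ to each squarefree product $n'$ of primes in $(y,e^{\delta L/8}]$. By (A), the total weight tends to $\delta/(8\theta)$, and the weighted mean of $\log n'$ is at most $\delta L/8$. By Markov's inequality, $n'\le e^{\delta L/2}$ accounts for at least half of the weight.
\end{proof}

Define
\[
U(s):=\sum_{n\text{ smooth}}\frac{f_n\hat k(4\log n/L)}{n^s},\qquad I:=k*e^{-X_{\theta,\delta}},\qquad I^*:=\big(H^{-2}+\varpi*|I|^2\big)^{1/2}.
\]
Both $U$ and $I$ are short; for $I$ this follows from $\E|I|^2\ll_\theta1$ by Cauchy's inequality. Up to $e^{\delta L}$, the coefficients of $I$ are those of the inverse Euler product over $p>y$. In this range, therefore, the $n$th coefficient of $fI$ is $f_n$ if $n$ is smooth, and $0$ otherwise. Also $I=k_2*I$, so that $I(u+x)\ll(1+|x|)^5I^*(u)$. Lemma \ref{proj} with $G=\widetilde MI$ and $r=1/4$ now gives the pointwise inequality
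\begin{equation}\label{point}
U(u)\ll I^*(u)f^*(u)\qquad(|u|\le3D).
\end{equation}
This bounds $f^*$ from below in terms of short polynomials alone.

\subsection{The remaining primes}
Let $K\ge1$ be a constant to be chosen. For $D\in\mathcal D$, put
\[
\rho:=K/D,\qquad X_1:=X_{\theta,\rho},\qquad X_2:=X_{\rho,\delta},\qquad \Pi:=(\delta/\rho)^{1/4},\qquad \tau:=\log(\rho/\theta).
\]
Note that $\tau=2N/3+O(\sqrt N)$. The polynomial $S:=k*e^{X_2/2}$ is short. Set $\omega(u):=|S(u)|^2/\E|S|^2$.

\begin{lemma}\label{large}
We have $\E|S|^2\asymp\Pi$ and
\begin{equation}\label{omega}
\frac1D\int_{|u|\le D}\big|\E\,\omega(0)\omega(u)-1\big|\,du\ll K^{-1/2}.
\end{equation}
In the limit, $\E|e^{X_2(x)}|^3|e^{X_2(x')}|^{-2}\ll\Pi(1+|x-x'|)^3$. The constants do not depend on $K$.
\end{lemma}

\begin{proof}
Pass to the limit. The covariance $e^{\cC/4}$ of $e^{X_2/2}$ is the Fourier transform of a positive measure on $[0,\infty)$, with mass $\Pi$ and first moment $\Pi(\delta-\rho)/4$. At least $3/4$ of its mass lies in $[0,\delta]$, so $3\Pi/4\le\E|S|^2\le\Pi$.

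The covariance of $|S(0)|^2$ and $|S(u)|^2$ is the integral against $\prod_{i\le4}k(x_i)\,dx_i$ of
\[
e^{(\cC(x_1-x_2)+\cC(x_3-x_4))/4}\big(e^{(\cC(x_1-x_4-u)+\cC(u+x_3-x_2))/4}-1\big).
\]
By \eqref{cov} and the arithmetic-geometric mean inequality, this expression is
\[
\ll\Pi^2\rho^{-1/2}\big(|x_1-x_4-u|^{-1/2}+|u+x_3-x_2|^{-1/2}\big).
\]
Integrating over $u$ proves \eqref{omega}. The last expectation in the lemma equals $\exp\E|\frac32X_2(x)-X_2(x')|^2=\Pi e^{3V(x-x')}$, and \eqref{cov} applies.
\end{proof}

Next we construct a weight that confines $\re X_1(0)$ to a neighbourhood of a given level $v$.

\begin{lemma}\label{medium}
Let $0\le v\le N/2$ and $\gamma:=\tau^{-1/2}e^{-v^2/\tau}$. There is a weight $\Phi$, the square of a real short sum involving only the primes of $X_1$, such that in the limit
\[
\E\Phi\asymp\gamma,\qquad\E\Phi^2\ll\gamma,\qquad\E\,\Phi\,|e^{X_1(x)}|^{-2}\ll\gamma e^{-2v}(1+\rho|x|)^4.
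\]
\end{lemma}

\begin{proof}
Let $G:=\re\sum_{y<p\le e^{\rho L}}\lambda(p)p^{-1/2-it}$. In the limit $G=\re X_1(0)$, which is Gaussian with variance $\tau/2$. Since $v\le\tau$, its density at $v+g$ is $\ll\gamma e^{2|g|}$, and is $\asymp\gamma$ for $|g|\le1$. Hence the first two estimates hold for $\Phi_0:=e^{-2(G-v)^2}$.

With $V=V(x)$ we have $\re X_1(x)=(1-V/\tau)G+G'$, where $G'$ is a centred Gaussian variable, independent of $G$, with variance at most $V$. Therefore
\[
\E\big(|e^{X_1(x)}|^{-2}\,\big|\,G\big)\le\exp\big(-2v+4V+2|G-v|\big),
\]
and the third estimate for $\Phi_0$ follows from \eqref{cov}.

To obtain a polynomial, start from
\[
e^{-(g-v)^2}=\frac1{2\sqrt\pi}\int e^{-\xi^2/4}\cos\big(\xi(g-v)\big)\,d\xi.
\]
Restrict to $|\xi|\le N$, and replace the cosine by its Taylor polynomial at $g=0$ of degree less than $d:=\lfloor N^4\rfloor$. This gives a real polynomial $\Omega$. The Gaussian $L^4$-norm of $\Omega(G)-e^{-(G-v)^2}$ is
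\[
\ll e^{-N^2/4}+(N\sqrt{2d\tau})^d/d!\ll\theta^{10}.
\]
Since $\gamma e^{-2v}\ge\theta^3$ and $|e^{X_1(x)}|^{-2}$ has $L^2$-norm $e^{2\tau}\le\theta^{-2}$, all three estimates persist for $\Phi:=\Omega(G)^2$. Finally, $\Omega(G)$ is short because $d\rho\le\delta$.
\end{proof}

\subsection{Two intervals of large mass}

\begin{proposition}\label{heavy}
There are constants $K,c_1>0$ such that, for all but $O(1)$ values $D\in\mathcal D$ and for each fixed $0\le v\le N/2$,
\[
\mathbb P\Big(\int_{J_\pm}f^*\ge c_1D^{5/4}e^v\ \text{for both signs}\Big)\gg\gamma.
\]
The exceptional values may depend on $L$, but not on $v$.
\end{proposition}

\begin{proof}
Let $\mathbb P_\Phi$ and $\av{\cdot}_\Phi$ refer to the density $\Phi/\av{\Phi}$. Put
\[
Y_\pm:=\frac1D\int_{J_\pm}U\omega,\qquad U_\pm:=\frac1D\int_{J_\pm}U.
\]
The sums $U$, $\Phi$ and $\omega$ involve disjoint sets of primes, so their moments factor by \eqref{orth}. We have $\E U=\E\omega=1$, and $\E|U|^2\ll1$ by Lemma \ref{small}. Together with \eqref{omega}, this gives
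\[
\av{Y_\pm}_\Phi=1+o(1),\qquad\av{|Y_\pm-U_\pm|^2}_\Phi\ll K^{-1/2},\qquad\av{|Y_\pm|^2}_\Phi\le A_1,
\]
with $A_1$ independent of $K$. By Cauchy's inequality, $\mathbb P_\Phi(|Y_+|\ge1/2)\ge1/(5A_1)$. Moreover,
\[
\E|U_+-U_-|^2\ll\sum_{\substack{1<n\le e^{\delta L/2}\\ n\text{ smooth}}}\frac{|f_n|^2}n\min\Big(\frac{D\log n}L,\frac L{D\log n}\Big)^2.
\]
By Lemma \ref{small}, the sum of the right side over all $D=2^j$ is $O(1)$. So we can fix a large $K$, and discard $O(1)$ values of $D$, to ensure that $\av{|Y_+-Y_-|^2}_\Phi\le1/(160A_1)$. Then
\begin{equation}\label{both}
\mathbb P_\Phi\big(|Y_+|\ge1/4\text{ and }|Y_-|\ge1/4\big)\ge1/(10A_1).
\end{equation}

By H\"older's inequality, $|S|^6\ll|k|*|e^{X_2}|^3$ and $|I|^2\ll|k|*|e^{X_1+X_2}|^{-2}$. The product $\Phi|S(u)|^6|I(u+x)|^2$ has ten short factors, and $(1+|x|)^7\varpi(x)$ is integrable. Thus \eqref{orth} and Lemmas \ref{small}, \ref{large} and \ref{medium} give
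\begin{equation}\label{aux}
\Big\langle\frac1D\int_{J_\pm}\omega^3I^{*2}\Big\rangle_\Phi\ll e^{-2v}\Pi^{-2},\qquad
\Big\langle\frac1D\int_{J_\pm}|U|^2\omega\Big\rangle_\Phi\ll1.
\end{equation}
On the other hand, \eqref{point} implies $|U|\omega\ll(f^*)^{1/2}(\omega^3I^{*2})^{1/4}(|U|^2\omega)^{1/4}$. Hence
\[
|Y_\pm|^4\ll\Big(\frac1D\int_{J_\pm}f^*\Big)^2\Big(\frac1D\int_{J_\pm}\omega^3I^{*2}\Big)\Big(\frac1D\int_{J_\pm}|U|^2\omega\Big).
\]
By \eqref{both}, \eqref{aux} and Markov's inequality, there is an event $\mathcal E$ with $\mathbb P_\Phi(\mathcal E)\gg1$ on which $\int_{J_\pm}f^*\gg De^v\Pi\gg D^{5/4}e^v$ for both signs. Finally, Cauchy's inequality gives $\mathbb P(\mathcal E)\ge\mathbb P_\Phi(\mathcal E)^2\av{\Phi}^2/\av{\Phi^2}\gg\gamma$.
\end{proof}

\subsection{Counting the sign changes}
Let $\Lambda\ge1$ be a constant, put $m:=\Lambda\sqrt N\theta^{-3/4}$, and define $v$ by $D^{5/4}e^v=m$. If $\theta$ is small in terms of $\Lambda$, then for $D\in\mathcal D$,
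\[
v-\frac\tau2=\frac N4-\frac34\log D+O(\log N)\ll\sqrt N.
\]
In particular $0\le v\le N/2$. Since $v^2/\tau=v-\tau/4+(v-\tau/2)^2/\tau$, we obtain
\[
\gamma\gg N^{-1/2}e^{-v}(D\theta)^{-1/4}=\frac{D\sqrt\theta}{\Lambda N},\qquad\text{whereas}\qquad\frac D{\theta m^2}=\frac{D\sqrt\theta}{\Lambda^2N}.
\]
Fix $\Lambda$ large. By Proposition \ref{heavy} and Lemma \ref{nosign}, for all but $O(1)$ values $D\in\mathcal D$, both intervals $t+W_\pm/L$ contain a sign change with probability $\gg D\sqrt\theta/N$. When this happens, $t$ lies between two consecutive sign changes at distance at most $8D/L$.

Let $g$ run over the gaps between consecutive sign changes in $[T,T+H]$. For $\gg\sqrt N$ values of $D$ we have shown that
\[
\sum_{g\le8D/L}\frac{gL}D\gg\frac{\sqrt\theta}N\,HL.
\]
Now sum over $D$. Each gap contributes at most $16$ in total, so the number of gaps is $\gg\sqrt{\theta/N}\,HL$. This proves Theorem \ref{main}. \qed

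\section{An extremal example: Proof of Theorem \ref{sharp}}\label{sec:ex}

We add to a short approximate functional equation a larger real function that seldom changes sign. Its signs are chosen so that it cancels as efficiently as possible in \eqref{C1}.

\subsection{The construction}
Take $\delta=1/4$, let $L$ run over the large integers, and let $\lambda$ be the random completely multiplicative function with $\lambda(p)=z_p$. In this section $G(x)$ means $G(1/2+ix/L)$, so that Dirichlet series in $\lambda$ are stationary processes in $x$. Let $\Xi_0$ and $\Xi_1$ be the products of $(1-z_pp^{-s})^{-1}$ over $p\le y$ and over $y<p\le e^{L/2}$, respectively. Then
\begin{equation}\label{Xi}
\E|\Xi_1|\ll\theta^{-1/4},\qquad\E|\Xi_1|^2\ll\theta^{-1}.
\end{equation}
Put
\[
E:=k*(\Xi_0\Xi_1),\qquad\nu_i:=\varpi*|\Xi_i|,\qquad\nu:=\nu_0\nu_1.
\]
Thus $E$ has coefficients $\lambda(n)\hat k(\log n/L)$. We have $\nu_i(x+u)\le(1+|u|)^{10}\nu_i(x)$. Since also $E=k*((k_2*\Xi_0)\Xi_1)$, it follows that $E\ll\nu$.

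Independently of $\lambda$, take a stationary renewal process on $\R$ with gaps uniform in $[1,2]$. On each gap let $\eta$ be $+1$ on one half and $-1$ on the other, the order being decided by a fair coin. Set
\[
m:=\sqrt N\theta^{-3/4},\qquad\Theta(x):=\frac1m\int_0^x\nu_1,\qquad\varepsilon(x):=\eta(\Theta(x)).
\]
The flow $((z_p),\eta)\mapsto((z_pp^{-ix/L}),\eta(\cdot+\Theta(x)))$ preserves the probability measure. It is ergodic, because the flow of the $z_p$ is ergodic, $\Theta(x)\to\infty$, and $\eta$ is mixing by the renewal theorem. The process $\varepsilon\nu_1$ is stationary and independent of the primes $p\le y$. By \eqref{Xi}, the jumps of $\varepsilon$ almost surely have density
\begin{equation}\label{jumps}
\ll\theta^{-1/4}/m=\sqrt{\theta/N}.
\end{equation}

Fix an even Schwartz function $\phi\ge0$ with $\int\phi=1$ and with $\hat\phi$ supported in $[-1/4,1/4]$. For a large absolute constant $\Lambda$, define
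\[
\cZ(x):=2\re\big(e^{ix/2}E(x)\big)+\Lambda\,\big(\phi*(\varepsilon\nu)\big)(x),\qquad Z(t):=\cZ(Lt),\qquad F(\tfrac12+it):=e^{-iLt/2}Z(t).
\]
For fixed $L$ the function $\cZ$ is real and bounded, with spectrum in $[-1/2,1/2]$. So $F$ extends to an entire function with the stated functional equation. On the critical line, $F-\sum_{n\le e^{L/4}}\lambda(n)n^{-s}$ is bounded and involves only the frequencies $e^{-i\xi x}$ with $1/4\le\xi\le1$. By the Phragm\'en--Lindel\"of principle it is $O_L(e^{-L\sigma/4})$ for $\sigma\ge1/2$. Thus (B) holds with $a=1/4$ and $b=1$ once $H$ is large in terms of $L$. Condition (A) is clear.

Call $x$ \emph{good} if its distance from every jump of $\varepsilon$ is at least a large absolute constant $R_0$. At a good point,
\[
\varepsilon(x)\big(\phi*(\varepsilon\nu)\big)(x)\ge\nu(x)\Big(\int\frac{\phi(u)\,du}{(1+|u|)^{20}}-2\int_{|u|\ge R_0}\phi(u)(1+|u|)^{20}du\Big)\gg\nu(x).
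\]
Hence $|\cZ(x)|\ge\nu(x)>0$ at good points if $\Lambda$ is large. On $\R$ we have $\cZ\ll\nu$. So $\cZ=k_2*\cZ$ and \eqref{PW} give $\cZ(x+u)\ll\nu(x)e^{2|u|}$ for all complex $u$. By Jensen's formula, there are $O(1+r)$ zeros within distance $r$ of a good point.

The remaining points form intervals of length at least $2R_0$ with good endpoints, and each jump accounts for at most $2R_0$ of their length. Consequently, between any two good points, the number of real zeros of $\cZ$ is at most a constant times the number of jumps.

\subsection{Two mean values}
Let $M$ be the mollifier in Theorem \ref{sharp}.

\begin{lemma}\label{sieve}
For all real $u$, we have $\E|M(0)\Xi_0(u)|^2\ll(1+\theta|u|)^4$. The same bound holds with $\nu_0$ in place of $\Xi_0$.
\end{lemma}

\begin{proof}
Selberg's diagonalization shows that the expectation equals
\[
\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\sum_{d\le y}\frac{\mu(d)^2\varphi(d)}{d^2\log^2y}\Big|\sum_{(h,d)=1}\frac{\mu(h)}hg_d(\log h)\Big|^2,
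\]
where $g_d(x):=(\log(y/d)-x)_+e^{iux/L}$. The classical bound $\sum_h\mu(h)h^{-1}(x-\log h)_+\ll1$ becomes $O(d/\varphi(d))$ under the restriction $(h,d)=1$, by convolution with the divisors of $d^\infty$. Now $g_d(x_0)=\int(x-x_0)_+\,dg_d'(x)$, and $g_d'$ has variation $O((1+\theta|u|)^2)$ on $[0,\infty)$. So the inner sum is $\ll(1+\theta|u|)^2d/\varphi(d)$. The first claim follows from Mertens' theorem and $\sum_{d\le y}1/\varphi(d)\ll\log y$. The second follows by Minkowski's inequality.
\end{proof}

\begin{lemma}\label{white}
For all $h\in L^1\cap L^2(\R)$, we have $\E|\int h\varepsilon\nu_1|^2\ll\theta^{-1}\int|h|^2$.
\end{lemma}

\begin{proof}
\emph{Reduction to one scale.} Let $W$ run over the preimages under $\Theta$ of the renewal gaps. Then $m\le\int_W\nu_1\le2m$ and $\int_W\varepsilon\nu_1=0$. Average over the coins, and use stationarity and Plancherel's theorem. This gives
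\[
\E\Big|\int h\varepsilon\nu_1\Big|^2=\frac1{2\pi}\int|\hat h(\xi)|^2\mathcal S(\xi)\,d\xi,\qquad
\mathcal S(\xi):=\E\sum_{\inf W\in[0,1)}\Big|\int_W\varepsilon\nu_1e^{i\xi u}du\Big|^2.
\]
We must show that $\mathcal S(\xi)\ll1/\theta$. For $\ell\in2^{\mathbb Z}$, let $\mathcal S_\ell$ be the contribution of the $W$ with $\ell\le|W|<2\ell$. At most one such $W$ begins in $[0,\ell)$, and it lies in $[0,3\ell]$. Let $Y(\xi)$ be the supremum of $|\int_J\nu_1e^{i\xi u}du|$ over intervals $J\subset[0,3\ell]$. Then
\begin{equation}\label{Sl}
\mathcal S_\ell(\xi)\ll\ell^{-1}\E\min(m,Y(\xi))^2\qquad\text{and}\qquad\mathcal S_\ell(\xi)\ll\ell\xi^2\,\E\min(m,Y(0))^2,
\end{equation}
the second bound coming from $\int_W\varepsilon\nu_1=0$.

For $\ell<1$, the first bound and \eqref{Xi} give $\mathcal S_\ell\ll\ell/\theta$. For $\ell>\theta^{-2/3}$ we use $\mathcal S_\ell\ll m^2/\ell$. Both ranges contribute $O(1/\theta)$. By \eqref{Sl}, it now suffices to prove that, uniformly in $\xi$,
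\begin{equation}\label{goal}
\E\min(m,Y(\xi))^2\ll\frac\ell\theta(1+\ell|\xi|)^{-1/12}+o(1)\qquad(1\le\ell\le\theta^{-2/3}).
\end{equation}

Let $Y_j$ be the supremum of $|\int_J|\Xi_1|e^{i\xi u}du|$ over $J\subset[j\ell,(j+4)\ell]$, and let $b_j:=(1+|j|)^{-2}$. Then $Y\ll\sum_jb_j^2Y_j\ll\sup_jb_jY_j$. So the left side of \eqref{goal} is $\ll\sum_j\E\min(m,b_jY_0)^2$. The $j$th term is $O_\theta(b_j^2)$, so we may pass to the limit termwise. The convergence is uniform in $\xi$, because $Y_0$ is a jointly continuous function of $|\Xi_1|\in C[0,4\ell]$ and $\xi\in[-\infty,\infty]$, by the Riemann--Lebesgue lemma. From now on the processes are Gaussian.

\smallskip
\emph{The low frequencies.} Put $\rho:=1/(2\ell)$ and $\tau:=\log(\rho/\theta)\asymp N$. Write $|\Xi_1|=e^{G_1+G_2}$, with $G_1=\re X_{\theta,\rho}$ and $G_2=\re X_{\rho,1/2}$. Define $Y'$ like $Y_0$, but with $e^{G_2}$ in place of $|\Xi_1|$, and put $G:=G_1(0)$. Integration by parts gives
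\[
Y_0\le2Y'\exp\Big(G+\int_0^{4\ell}|G_1'|\Big).
\]
We have $G_1'(u)=\beta(u)G+\widetilde G(u)$, where $|\beta(u)|\le\rho/\tau$, and the centred process $\widetilde G$ is independent of $G$ with variance at most $\rho^2$. Hence
\[
Y_0\le2Y'e^{\Delta}e^{G+2|G|/\tau},\qquad\Delta:=\int_0^{4\ell}|\widetilde G|.
\]
Here $G,\Delta,Y'$ are independent, and $\E e^\Delta\ll1$ by Jensen's inequality. The density of $G$ at $g$, multiplied by $e^{g+4|g|/\tau}$, is $\ll e^{\tau/4}\tau^{-1/2}$. Moreover $\int\min(m,ze^g)^2e^{-g}dg=2mz$ for $z>0$. Integrating first over $G$, we find that
\[
\E\min(m,b_jY_0)^2\ll b_j\,m\,e^{\tau/4}N^{-1/2}\,\E Y'\ll b_j\,\theta^{-1}\ell^{-1/4}\,\E Y'.
\]
It remains to prove that $\E Y'\ll\ell^{5/4}(1+\ell|\xi|)^{-1/12}$.

\smallskip
\emph{The high frequencies.} Let $r(u):=\E e^{G_2(0)+G_2(u)}=\exp\frac12(\cC(0)+\re\cC(u))$. For $|u|\le4\ell$ we have $r(u)\ll\ell|u|^{-1/2}$ by \eqref{cov}. Also $|r'(u)|\le r(u)/|u|$, since $|\cC'(u)|\le2/|u|$. For an interval $J\subset[0,4\ell]$, therefore,
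\[
\E\Big|\int_Je^{G_2(u)+i\xi u}du\Big|^2=\int(|J|-|u|)_+r(u)e^{i\xi u}du\ll\min\big(\ell|J|^{3/2},\ \ell^2|\xi|^{-1/2}\big).
\]
For the second bound, integrate by parts where $|u|>1/|\xi|$. The first bound, at $\xi=0$, settles the case $\ell|\xi|\le1$.

If $\ell|\xi|>1$, cut $[0,4\ell]$ into $n\asymp(\ell|\xi|)^{1/3}$ equal pieces. Any integral from $0$ differs from an integral ending at a cut point by at most the integral of $e^{G_2}$ over one piece. So
\[
\E Y'^2\ll n\ell^2|\xi|^{-1/2}+n\ell(\ell/n)^{3/2}\ll\ell^{5/2}(\ell|\xi|)^{-1/6}.
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Verifying the moment bounds}
By Lemma \ref{sieve}, \eqref{Xi} and independence,
\begin{equation}\label{m0}
\E|M(0)|^2\nu(u)^2\ll1/\theta\qquad(|u|\le1/\theta).
\end{equation}
Let $\psi$ be as in (C). Condition on the primes $p\le y$, apply Lemma \ref{white} to $h=(\psi*\phi)\nu_0$, and then use Lemma \ref{sieve}. We obtain
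\begin{equation}\label{m1}
\E\Big|M(0)\int\psi\cdot\big(\phi*(\varepsilon\nu)\big)\Big|^2\ll\frac1\theta\int|(\psi*\phi)(u)|^2(1+\theta|u|)^4du\ll\frac1\theta\int\psi^2.
\end{equation}

The limiting covariance $e^{\cC}$ of $\Xi_1$ is the Fourier transform of a unit mass at $0$ plus a density $d\ge0$ supported on $[\theta,\infty)$. The identity $(e^{\cC})'=\cC'e^{\cC}$ gives $\xi d(\xi)\le1+\int_0^{\xi-\theta}d$. By induction on $\lfloor\xi/\theta\rfloor$, we get $d\le1/\theta$. Put $h:=((\psi e^{iu/2})*k)\,M(0)\,\Xi_0$. By Plancherel's theorem and Lemma \ref{sieve}, which also justifies passing to the limit,
\begin{equation}\label{m2}
\E\Big|M(0)\int\psi(u)e^{iu/2}E(u)\,du\Big|^2\le\E\Big(\Big|\int h\Big|^2+\frac{2\pi}\theta\int|h|^2\Big)+o(1)\ll\frac1\theta\int\psi^2+o(1).
\end{equation}

Let $\psi_1,\psi_2,\dots$ be dense in the real space $L^2[-1/\theta,1/\theta]$. Fix a realization for which, for every $L$, the bound \eqref{jumps} holds and the ergodic averages converge to the expectations in \eqref{m0} (for integers $u$) and in \eqref{m1}, \eqref{m2} (for all $\psi_i$). By \eqref{jumps} there are arbitrarily large good points.

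For each $L$, choose good points $LT$ and $L(T+H)$. Take $H$ so large that (B) holds, that there are $O(\sqrt{\theta/N}\,HL)$ jumps between the two points, and that the above averages, for $i\le L$, are within $1/L$ of their limits. Since $\cZ\ll\nu$, and $\nu$ varies by a bounded factor on unit intervals, \eqref{m0} gives \eqref{C0}. The bounds \eqref{m1} and \eqref{m2} give \eqref{C1} for each $\psi_i$, and \eqref{C0} extends it to all $\psi$. We have already bounded the zeros by the jumps, so Theorem \ref{sharp} is proved. \qed

\section{Calculus of variations: Proof of Theorem \ref{var}}

Expanding the square in \eqref{lev} gives
\begin{equation}\label{c}
c:=c(P,Q,R)=\frac{1+w(1)^2}2+\int_0^1\mathcal L(w),\qquad\mathcal L(w):=\frac C\theta w^2+\theta Bw'^2.
\end{equation}
By Cauchy's inequality, $C\ge1$, $B\le C$ and $BC\ge1/4$. In particular $\mathcal L(w)\ge|ww'|$.

\subsection{The problem on the whole line}
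The Fourier transform turns this into an extremal problem of Szeg\H{o} type for a strip. For $\alpha>0$ put
\[
h(z):=4\,\frac{\Gamma(\frac{\alpha+3+z}4)\Gamma(\frac{\alpha+3-z}4)}{\Gamma(\frac{\alpha+1+z}4)\Gamma(\frac{\alpha+1-z}4)}.
\]
This function is even, holomorphic and non-zero for $|\re z|<1+\alpha$. It satisfies $|h(1+i\xi)|^2=\alpha^2+\xi^2$, and $|h(z)|\asymp_\alpha1+|z|$ for $|\re z|\le1+\alpha/2$.

\begin{lemma}\label{line}
Consider real functions $q$ with $q(x)+q(-x)=1$ and $v:=e^xq\in H^1(\R)$. The minimum of $\int_\R(\alpha^2v^2+v'^2)$ is $\pi h(0)^2/8$, and it is attained by a smooth $q$.
\end{lemma}

\begin{proof}
The function $q'$ is even, $e^{|x|}q'\in L^2$, and $q(x)\to0$ as $x\to\infty$. So $g(z):=-\int q'(x)e^{zx}dx$ is even and holomorphic for $|\re z|<1$, has $L^2$ boundary values, and satisfies $g(0)=1$. Also $\int ve^{i\xi x}dx=g(1+i\xi)/(1+i\xi)$. Put
\[
G(z):=g(z)h(z)\frac{\sin(\pi z/4)}z,\qquad d\omega(\xi):=\frac{d\xi}{2\cosh(\pi\xi/2)}.
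\]
Then $\omega$ is a probability measure. Integrating $G(z)/\sin(\pi z/2)$ around the strip gives $G(0)=\int G(1+i\xi)\,d\omega$. Since $|\sin(\pi(1+i\xi)/4)|^2=\frac12\cosh(\pi\xi/2)$, Plancherel's theorem and Cauchy's inequality give
\[
\int_\R(\alpha^2v^2+v'^2)=\frac2\pi\int|G(1+i\xi)|^2d\omega\ge\frac2\pi G(0)^2=\frac\pi8h(0)^2.
\]
Equality holds when $G$ is constant, that is, when
\[
g(z)=\frac{\pi z/4}{\sin(\pi z/4)}\cdot\frac{h(0)}{h(z)}.
\]
This function is holomorphic and decays exponentially in a wider strip. Fourier inversion therefore produces a smooth admissible $q$.
\end{proof}

Put $r:=\theta R$ and $x=R(u-1/2)$. For $Q$ defined on $\R$ with $Q(u)+Q(1-u)=\beta$, the lemma becomes the sharp inequality
\begin{equation}\label{whole}
\int_\R\mathcal L(e^{Ru}Q)\,du\ge\beta^2e^R\,\Psi(P,r).
\end{equation}
Stirling's formula gives $\Psi\asymp C/r+rB$. Minimizing pointwise gives $\int v^2\ge\int_0^\infty dx/(2\cosh2x)=\pi/8$. Hence $\Psi\ge\pi/(8r)$, and so $\mathfrak c\le8/(\pi e)$. The bound $\mathfrak c>0.716$ is checked in Section \ref{data}.

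\subsection{Proof of (i)}
Fix $P$ and $r$, let $q$ be the minimizer, and take $R=r/\theta$ and $Q(u)=q(R(u-1/2))/q(-R/2)$. As $\theta\to0$ we have $q(-R/2)\to1$ and $w(1)^2=o(e^R)$. So \eqref{c} gives $c\le(\Psi+o(1))e^R$. This proves that $\liminf\kappa^*(\theta)/\theta\ge\mathfrak c$.

Conversely, let $\theta\to0$, and choose any $P,Q,R$, depending on $\theta$, with $c<e^R$. We claim that $R\to\infty$. If $R$ were bounded along a subsequence, then $\int_0^1w^2\ll\theta$, whence $\beta\ll\sqrt\theta$ and $\min w^2\ll\theta$. But $\mathcal L(w)\ge|ww'|$ would then give
\[
c\ge1+w(1)^2-\min w^2=1+e^{2R}+o(1),
\]
a contradiction. Since $e^{2R}(\beta-1)^2=w(1)^2\le2e^R$, we also have $\beta\to1$.

Fix a smooth $\chi$ supported in $(0,1)$, with $0\le\chi\le1$, $\chi(1-u)=\chi(u)$, and $\chi=1$ on $[1/4,3/4]$. The function $\widetilde Q:=\chi Q+\beta(1-\chi)\mathbf 1_{u<1/2}$ satisfies $\widetilde Q(u)+\widetilde Q(1-u)=\beta$ on $\R$. By the triangle inequality and $B\le C$,
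\[
\Big(\int_\R\mathcal L(e^{Ru}\widetilde Q)\Big)^{1/2}\le(1+O(\theta))\sqrt c+O\big(e^{R/4}(C/r+rB)^{1/2}\big).
\]
Comparing with \eqref{whole}, we get $c\ge(1-o(1))e^R\Psi$. In particular $\Psi\le1+o(1)$, so $r\gg1$. Therefore
\[
\kappa\le\frac\theta r\big(-\log\Psi+o(1)\big)\le(\mathfrak c+o(1))\theta.
\]

\subsection{Proof of (ii)}
Put $\epsilon:=e^{-R}$ and $q(x):=Q(1/2+x/R)$. Thus $q(x)=(e^{-2x}-\epsilon)/(2-2\epsilon)$ for $0\le x\le R/2$, and $q$ is $C^1$ by symmetry. Folding at $0$ and substituting for $e^{-2x}$, we find
\[
I_0:=\int_{-R/2}^{R/2}e^{2x}q^2=\frac{1-\epsilon^2-2\epsilon R}{8(1-\epsilon)^2}+\frac{7(1-\epsilon)}{24},\qquad
I_1:=\int_{-R/2}^{R/2}e^{2x}q'^2=\frac{4+\epsilon+\epsilon^2}{6(1-\epsilon)}.
\]
Integration by parts gives $\int((e^xq)')^2=I_1-I_0-\epsilon$. With $p:=1/(1-\epsilon)$, formula \eqref{c} becomes
\begin{equation}\label{exact}
ce^{-R}=\frac\epsilon6+\frac{2I_0+I_1}3=\frac12+\epsilon\Big(\frac p2-\frac{Rp^2}6-\frac1{12}\Big).
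\end{equation}
For $R\ge2$ the bracket decreases in $p\ge1$, so $ce^{-R}\le1/2+e^{-R}(5-2R)/12$. This is at most $1/2$ for $R\ge5/2$. For $R\ge2$ it is at most $1/2+e^{-2}/12<0.512<e^{-2/3}$. Since $\kappa=-\theta\log(ce^{-R})$, part (ii) follows. \qed

\section{Some data}\label{data}

Take $P(x)=\sinh(4x/5)/\sinh(4/5)$, which has the shape found to be optimal in \cite{Con89}, and take $\alpha=9/5$. Then $B=0.307284\ldots$, $C=1.008090\ldots$ and $r=1.00625\ldots$. From $\Gamma(6/5)=0.918168\ldots$ and $\Gamma(7/10)=1.298055\ldots$ we get $\Psi=0.48634\ldots$. Hence $\mathfrak c>0.716$.

For comparison, the choice $P(x)=x$, $r=\sqrt{3/5}$ of \cite{CFKLT25} gives $-r^{-1}\log\Psi=0.682\ldots$, in agreement with the table in that paper. Below we compare some entries of that table with the values of $\kappa$ given by \eqref{exact}.
\[
\begin{array}{|c|c|c|c|c|}\hline
\theta&1/2&1/4&1/8&1/100\\ \hline
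\text{\cite{CFKLT25}}&0.334\ldots&0.176\ldots&0.0854\ldots&0.00682\ldots\\ \hline
\text{Theorem \ref{var}(ii)}&0.339\ldots&0.175\ldots&0.0867\ldots&0.00693\ldots\\ \hline
\end{array}
\]

\section{Further questions}

\begin{enumerate}
\item We have not made the constant in Theorem \ref{main} explicit. For which $\theta$ can the method be made to overtake $\mathfrak c\,\theta$?
\item The function in Theorem \ref{sharp} has no Euler product beyond its initial coefficients, and it is averaged over a very long interval. It satisfies the inequalities (C), but we have not arranged the asymptotic formula \eqref{kernel}. Can the example be made to satisfy \eqref{kernel} as well?
\item For $L$-functions, the zeros found in Theorem \ref{main} have odd order. What further input would show that comparably many are simple?
\end{enumerate}

\end{document}
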